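\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Schw}{{\mathscr S}}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp embeddings with power weights]{A short proof of the sharp embeddings for Besov and Triebel--Lizorkin spaces with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyries and Veraar characterized the Sobolev embeddings for vector-valued Besov and Triebel--Lizorkin spaces on $\R^d$ with weights $|x|^\gamma$, $\gamma>-d$. We give a short, self-contained proof of both characterizations. The embeddings follow from one pointwise estimate for band-limited functions and the inequalities of H\"older and Young. No maximal functions, fractional integrals, interpolation or discrete transforms are needed.
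\end{abstract}

\maketitle

\section{Introduction}

Function spaces with power weights arise in evolution equations with rough initial data, where the functions take values in a Banach space. Their Sobolev embeddings were determined by Meyries and Veraar \cite{MV12}, for every Banach space and every locally integrable power weight. The purpose of this paper is to give an elementary proof of the two main theorems of \cite{MV12}.

Throughout, $X\neq\{0\}$ is a Banach space. For $i=0,1$ we let $s_i\in\R$, $p_i,q_i\in[1,\infty]$ and $w_i(x)=|x|^{\gamma_i}$ with $\gamma_i>-d$, and we put
\[
\alpha_i=\frac{d+\gamma_i}{p_i},\qquad \beta_i=\frac{\gamma_i}{p_i}.
\]
For $p_i=\infty$ the spaces do not depend on the weight, and we normalize $\gamma_i=0$. The definitions are recalled in Section \ref{sec:prelim}. The first result concerns Besov spaces.

\begin{theorem}[{\cite[Theorem 1.1]{MV12}}]\label{thm:B}
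Let $1\le p_0,p_1\le\infty$. The following are equivalent.
\begin{enumerate}[(1)]
\item $B^{s_0}_{p_0,q_0}(\R^d,w_0;X)\hookrightarrow B^{s_1}_{p_1,q_1}(\R^d,w_1;X)$.
\item One of the following three conditions holds:
\begin{gather}
p_0=p_1,\quad \gamma_0=\gamma_1,\quad\text{and either } s_0>s_1, \text{ or } s_0=s_1 \text{ and } q_0\le q_1;\label{eq:trivial}\\
\beta_1\le\beta_0,\qquad \alpha_1<\alpha_0,\qquad s_0-\alpha_0>s_1-\alpha_1;\label{eq:strict}\\
\beta_1\le\beta_0,\qquad \alpha_1<\alpha_0,\qquad s_0-\alpha_0=s_1-\alpha_1,\qquad q_0\le q_1.\label{eq:sharp}
\end{gather}
\end{enumerate}
\end{theorem}

For Triebel--Lizorkin spaces the parameters $q_0,q_1$ matter only in the case \eqref{eq:trivial}.

\begin{theorem}[{\cite[Theorem 1.2]{MV12}}]\label{thm:F}
Let $1\le p_0\le p_1<\infty$. The following are equivalent.
\begin{enumerate}[(1)]
\item $F^{s_0}_{p_0,q_0}(\R^d,w_0;X)\hookrightarrow F^{s_1}_{p_1,q_1}(\R^d,w_1;X)$.
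\item Either \eqref{eq:trivial} holds, or
\begin{equation}\label{eq:condF}
\beta_1\le\beta_0,\qquad \alpha_1<\alpha_0,\qquad s_0-\alpha_0\ge s_1-\alpha_1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}[(i)]
\item In \cite{MV12} it is assumed that $p_0,p_1>1$. The value $1$ causes no extra work here. The normalization of $\gamma_i$ affects the statements only in \eqref{eq:trivial} with $p_0=p_1=\infty$, where the requirement $\gamma_0=\gamma_1$ has to be dropped.
\item The unweighted results are classical, see \cite{Jaw77,ST95}. For scalar functions and Muckenhoupt weights, one-weight embeddings were proved by Bui \cite{Bui82}. The two-weight case was characterized by Haroske and Skrzypczak \cite{HS08} for Besov spaces, by means of wavelets, and in \cite{MV14} for Triebel--Lizorkin spaces with $p_0\le p_1$.
\item Drihem \cite{Dri13,Dri15} treats scalar Herz-type spaces, which include the spaces with power weights. The proof in \cite{Dri15} passes to sequence spaces through the $\varphi$-transform and a vector-valued maximal inequality. For a recent approach to matrix weights through fractional integrals see \cite[Section 11]{BCHYY}.
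\end{enumerate}
\end{remark}

In \cite{MV12}, Theorem \ref{thm:B} rests on a two-weight Nikol'skij inequality. That inequality is proved in seven cases, using the weighted maximal theorem and a weighted convolution inequality which comes from the Stein--Weiss theorem. Theorem \ref{thm:F} is then obtained from a Gagliardo--Nirenberg inequality in an auxiliary weighted space, following \cite{BM01,SS05}; see also \cite{JS07}. The argument ends with a division by a power of the target norm, which is justified in \cite{MV14} by approximation and the Fatou property.

We replace all of this by Lemma \ref{lem:key}. It bounds a band-limited function at each point by an average which \emph{omits a fixed ball around the origin}. Outside this ball a power weight is neither singular nor degenerate, so the sign and the size of $\gamma_0$ play no role. The Nikol'skij inequality follows by one application of H\"older's inequality. For Theorem \ref{thm:F} the omitted ball is useful a second time: it makes the averages at different dyadic scales summable.

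The individual devices have precedents. Lemma \ref{lem:key} is a pointwise form of Logan's observation that a band-limited function cannot concentrate on a small set (see \cite{DS89}), and its absorption step is akin to Peetre's \cite{Pee75}. In Section \ref{sec:F} we split the frequencies at $2^k|x|=1$ and sum the low ones by a discrete Hardy inequality, as is done for sequence spaces in \cite{Dri15}. The high ones are summed as in Hedberg \cite{Hed72} and Jawerth \cite{Jaw77}. The test functions are of the usual kind \cite{MV12,ST95}, and adding almost disjoint copies of one function is an idea of H\"ormander \cite{Hor60}. Our contribution is the use of Lemma \ref{lem:key}, which lets these devices act directly on the $X$-valued Littlewood--Paley pieces for all $\gamma_0,\gamma_1>-d$.

The same arguments cover the range left out in Theorem \ref{thm:F}.

\begin{proposition}\label{prop:rest}
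Let $1\le p_1<p_0<\infty$. Then the embedding in Theorem \ref{thm:F}(1) holds if and only if $\alpha_1<\alpha_0$ and $s_0-\alpha_0>s_1-\alpha_1$.
\end{proposition}

This is \cite[Proposition 1.6]{MV12} when $q_0=q_1=2$, $p_i>1$ and $\gamma_i<d(p_i-1)$. The general case is asked for in \cite[Remark 1.7]{MV12}. For $X=\C$ it is essentially contained in \cite{Dri13,Dri15}.

\medskip
\textbf{Outline.} Section \ref{sec:prelim} contains the definitions and the pointwise estimate. Besov spaces are treated in Section \ref{sec:B} and Triebel--Lizorkin spaces in Section \ref{sec:F}.

\medskip
\textbf{Notations.} We write $\|\cdot\|$ for the norm of $X$ and $\|\cdot\|_p$ for that of $L^p(\R^d)$. The \emph{spectrum} of a tempered distribution $f$ is the support of its Fourier transform, normalized by $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The letters $c,C$ denote positive constants which may change at each occurrence.

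\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
The norm of $L^{p_i}(\R^d,w_i;X)$ is $\|f\|_{p_i,w_i}=\big\||x|^{\beta_i}\|f(x)\|\big\|_{p_i}$, and we use the same symbol for scalar functions. It satisfies
\begin{equation}\label{eq:scale}
\|f(t\,\cdot)\|_{p_i,w_i}=t^{-\alpha_i}\|f\|_{p_i,w_i},\qquad t>0.
\end{equation}
Let $\la x\ra=1+|x|$ and $K(x)=\la x\ra^{-d-1}$. From $\la x+y\ra\le\la x\ra\la y\ra$ we get, for $b\in\R$,
\begin{equation}\label{eq:peetre}
\la x\ra^b\le\la x-y\ra^{|b|}\la y\ra^b,\qquad K(x-y)K(y-z)\le K(x-z).
\end{equation}
Since $K\in L^1\cap L^\infty$, Young's inequality gives
\begin{equation}\label{eq:young}
\|K*V\|_r\le C\|V\|_p,\qquad 1\le p\le r\le\infty.
\end{equation}

\subsection{Besov and Triebel--Lizorkin spaces}
Fix $\varphi\in\Schw(\R^d)$ with $0\le\wh\varphi\le1$, $\wh\varphi(\xi)=1$ for $|\xi|\le1$ and $\wh\varphi(\xi)=0$ for $|\xi|\ge\frac32$. Let $\varphi_0=\varphi$ and $\wh\varphi_k(\xi)=\wh\varphi(2^{-k}\xi)-\wh\varphi(2^{-k+1}\xi)$ for $k\ge1$, and let $S_kf=\varphi_k*f$. The two spaces consist of those $f\in\Schw'(\R^d;X)$ for which, respectively,
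\begin{align*}
\|f\|_{B^{s_i}_{p_i,q_i}(\R^d,w_i;X)}&=\big\|\big(2^{ks_i}\|S_kf\|_{p_i,w_i}\big)_{k\ge0}\big\|_{\ell^{q_i}},\\
\|f\|_{F^{s_i}_{p_i,q_i}(\R^d,w_i;X)}&=\Big\|\,\big\|(2^{ks_i}S_kf)_{k\ge0}\big\|_{\ell^{q_i}(X)}\Big\|_{p_i,w_i}\qquad(p_i<\infty)
\end{align*}
is finite. We abbreviate these norms by $\|f\|_{B_i}$ and $\|f\|_{F_i}$.

The spectrum of $S_kf$ lies in $\{|\xi|\le\frac32 2^k\}$. Let $\Omega_0=\{|\xi|\le1\}$ and $\Omega_k=\{\frac34 2^k\le|\xi|\le2^k\}$ for $k\ge1$. On $\Omega_k$ one has $\wh\varphi_k=1$ and $\wh\varphi_j=0$ for $j\ne k$. Hence, for finite sums of Schwartz functions,
\begin{equation}\label{eq:blocks}
f=\sum_kf_k,\quad \operatorname{supp}\wh f_k\subset\Omega_k\qquad\Longrightarrow\qquad S_kf=f_k\ \text{ for all } k.
\end{equation}
We also note that
\begin{equation}\label{eq:seq}
\|(2^{-k\kappa}a_k)_{k\ge0}\|_{\ell^{q_1}}\le C\|(a_k)_{k\ge0}\|_{\ell^{q_0}}\qquad\text{if } \kappa>0, \text{ or if } \kappa=0 \text{ and } q_0\le q_1.
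\end{equation}
In particular, \eqref{eq:trivial} implies the embedding in both theorems.

\subsection{A pointwise estimate}
Let $\wh\eta=\wh\varphi(\cdot/2)$. If $g\in\Schw'(\R^d;X)$ has spectrum in $\{|\xi|\le\frac32\}$, then $\wh\eta=1$ near the spectrum. Thus $g=\eta*g$, and $g$ is a smooth function of polynomial growth (see \cite[Section III.4]{Ama95} for $X$-valued distributions).

\begin{lemma}\label{lem:key}
For each $b\in\R$ there are $\e,C>0$ such that every $g\in\Schw'(\R^d;X)$ with spectrum in $\{|\xi|\le\frac32\}$ satisfies
\[
\la x\ra^b\|g(x)\|\le C\int_{|y|>\e}K(x-y)\,|y|^b\|g(y)\|\,dy,\qquad x\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $u(x)=\la x\ra^b\|g(x)\|$ and $A=\sup_z\la z\ra^{|b|+d+1}|\eta(z)|$. By $g=\eta*g$ and the first inequality in \eqref{eq:peetre} we have $u\le A\,K*u$. The second inequality then gives, for all $x$ and $y$,
\[
K(x-y)u(y)\le A\int_{\R^d}K(x-y)K(y-z)u(z)\,dz\le A\,(K*u)(x).
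\]
Choose $\e$ such that the ball $\{|y|\le\e\}$ has measure $1/(2A)$. Integration over this ball yields
\[
\int_{|y|\le\e}K(x-y)u(y)\,dy\le\frac12\int_{\R^d}K(x-y)u(y)\,dy.
\]
The left-hand side is finite since $u$ is continuous, so it is at most the integral over $\{|y|>\e\}$. Therefore $u(x)\le2A\int_{|y|>\e}K(x-y)u(y)\,dy$. Finally, $\la y\ra^b\le C|y|^b$ for $|y|>\e$.
\end{proof}

\section{Embeddings for Besov spaces -- Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Sufficient conditions}
We first obtain the Nikol'skij inequality of \cite[Proposition 4.1]{MV12}.

\begin{proposition}\label{prop:nik}
Let $\beta_1\le\beta_0$ and $\alpha_1<\alpha_0$. For all $t>0$ and all $g\in\Schw'(\R^d;X)$ with spectrum in $\{|\xi|\le\frac32t\}$,
\[
\|g\|_{p_1,w_1}\le Ct^{\alpha_0-\alpha_1}\|g\|_{p_0,w_0}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scale} we may take $t=1$. With $V(y)=|y|^{\beta_0}\|g(y)\|$, Lemma \ref{lem:key} gives $\|g(x)\|\le C\la x\ra^{-\beta_0}(K*V)(x)$. Let $r=\max\{p_0,p_1\}$ and $\frac1\rho=\frac1{p_1}-\frac1r$. By H\"older's inequality,
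\[
\|g\|_{p_1,w_1}\le C\big\||x|^{\beta_1}\big\|_{L^{p_1}(|x|\le1)}\|K*V\|_\infty+C\big\||x|^{\beta_1-\beta_0}\big\|_{L^\rho(|x|>1)}\|K*V\|_r.
\]
Both norms of $K*V$ are at most $C\|V\|_{p_0}=C\|g\|_{p_0,w_0}$, by \eqref{eq:young}. The norm of $|x|^{\beta_1}$ is finite because $\gamma_1>-d$. The norm of $|x|^{\beta_1-\beta_0}$ is finite as well: if $p_0\le p_1$, then $\rho=\infty$ and $\beta_1\le\beta_0$, and if $p_0>p_1$, then $\beta_0-\beta_1-d/\rho=\alpha_0-\alpha_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $(2)\Rightarrow(1)$]
Assume \eqref{eq:strict} or \eqref{eq:sharp}, and let $\kappa=(s_0-\alpha_0)-(s_1-\alpha_1)$. Proposition \ref{prop:nik} with $t=2^k$ gives
\[
2^{ks_1}\|S_kf\|_{p_1,w_1}\le C2^{-k\kappa}\,2^{ks_0}\|S_kf\|_{p_0,w_0},
\]
and \eqref{eq:seq} applies.
\end{proof}

\subsection{Necessary conditions}
An embedding for $X$ implies the one for scalar functions, by multiplication with a fixed unit vector. We therefore use scalar test functions. Fix nonzero $g,\psi\in\Schw(\R^d)$ such that $g(0)\ne0$, $g$ has spectrum in $\Omega_0$, and $\psi$ has spectrum in $\{\frac34\le|\xi|\le1\}$. Then $\psi(2^k\cdot)$ has spectrum in $\Omega_k$ for $k\ge1$.

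\begin{lemma}\label{lem:copies}
Let $p_i<\infty$, $h\in L^{p_i}(\R^d,w_i)$ and $n\ge1$, and put $h_j=t^{j\alpha_i}h(t^j\cdot)$ for $1\le j\le n$. As $t\to0$ or $t\to\infty$, the norms in $L^{p_i}(\R^d,w_i)$ of the functions $\sum_jh_j$ and $\|(h_j)_j\|_{\ell^{q_i}}$ both tend to $n^{1/p_i}\|h\|_{p_i,w_i}$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} the maps $h\mapsto h_j$ are linear isometries. By density we may thus assume that $h$ has compact support in $\R^d\setminus\{0\}$. Then the $h_j$ eventually have disjoint supports, and both norms equal the asserted limit.
\end{proof}

The next result serves for both scales.

\begin{proposition}\label{prop:nec}
Let $E\in\{B,F\}$, with $p_0,p_1<\infty$ if $E=F$. Suppose that $\|f\|_{E_1}\le C\|f\|_{E_0}$ for all $f\in\Schw(\R^d)$. Then
\[
s_0-\alpha_0\ge s_1-\alpha_1,\qquad\beta_1\le\beta_0,\qquad\text{and either}\quad\alpha_1<\alpha_0\quad\text{or}\quad(p_0,\gamma_0)=(p_1,\gamma_1).
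\]
\end{proposition}

\begin{proof}
By \eqref{eq:blocks} and \eqref{eq:scale}, $\|\psi(2^k\cdot)\|_{E_i}=2^{k(s_i-\alpha_i)}\|\psi\|_{p_i,w_i}$. The first assertion follows as $k\to\infty$. From \eqref{eq:blocks} we also get
\begin{equation}\label{eq:low}
\|f\|_{p_1,w_1}\le C\|f\|_{p_0,w_0}\qquad\text{for all } f\in\Schw(\R^d) \text{ with spectrum in }\Omega_0.
\end{equation}

Take $f=g(\cdot-a)$ with $|a|\ge2$. Restriction to $\{|x-a|\le1\}$ shows that $\|f\|_{p_1,w_1}\ge c|a|^{\beta_1}$. The decay of $g$ and \eqref{eq:peetre} give
\[
|x|^{\beta_0}|f(x)|\le C\la a\ra^{\beta_0}\,\big(|x|/\la x\ra\big)^{\beta_0}K(x-a).
\]
The factor $(|x|/\la x\ra)^{\beta_0}$ is in $L^{p_0}$ on the unit ball and bounded outside it, and $K\in L^\infty\cap L^{p_0}$. Hence $\|f\|_{p_0,w_0}\le C|a|^{\beta_0}$, and \eqref{eq:low} yields $\beta_1\le\beta_0$ as $|a|\to\infty$.

Taking $f=g(t\,\cdot)$ and $t\to0$ in \eqref{eq:low}, we find $\alpha_1\le\alpha_0$. Suppose that $\alpha_1=\alpha_0$. Then $\beta_1\le\beta_0$ forces $p_1\le p_0$. If $p_1=\infty$, both pairs $(p_i,\gamma_i)$ equal $(\infty,0)$. Otherwise $\alpha_0=\alpha_1>0$, so $p_0<\infty$ too. Apply \eqref{eq:low} to $f=\sum_{j=1}^nt^{j\alpha_0}g(t^j\cdot)$ and let $t\to0$. Lemma \ref{lem:copies} gives $n^{1/p_1}\le Cn^{1/p_0}$ for all $n$. Thus $p_0=p_1$, and so $\gamma_0=\gamma_1$.
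\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $(1)\Rightarrow(2)$]
In view of Proposition \ref{prop:nec}, we only have to show that $q_0\le q_1$ when $\mu:=s_0-\alpha_0=s_1-\alpha_1$. For $f=\sum_{k=1}^n2^{-k\mu}\psi(2^k\cdot)$, \eqref{eq:blocks} and \eqref{eq:scale} give $\|f\|_{B_i}=n^{1/q_i}\|\psi\|_{p_i,w_i}$. Now let $n\to\infty$.
\end{proof}

\section{Embeddings for Triebel--Lizorkin spaces -- Proof of Theorem \ref{thm:F}}\label{sec:F}

\subsection{Sufficient conditions}
At a point $x$ we treat the frequencies above and below $1/|x|$ separately.

\begin{proof}[Proof of Theorem \ref{thm:F} $(2)\Rightarrow(1)$]
Assume \eqref{eq:condF}. Put
\[
\sigma=\frac d{p_0}-\frac d{p_1}\ge0,\qquad\delta=\alpha_0-\alpha_1=\sigma+\beta_0-\beta_1>0.
\]
For $f\in F^{s_0}_{p_0,q_0}(\R^d,w_0;X)$ let $h_k(x)=2^{ks_0}\|S_kf(x)\|$ and $U(x)=|x|^{\beta_0}\sup_kh_k(x)$. Then $\|U\|_{p_0}\le\|f\|_{F_0}$, and by homogeneity we may assume $\|U\|_{p_0}=1$. Since $s_1\le s_0-\delta$, we have $\|f\|_{F_1}\le\|H\|_{p_1,w_1}+\|L\|_{p_1,w_1}$, where
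\[
H(x)=\sum_{k\ge0:\ 2^k|x|>1}2^{-k\delta}h_k(x),\qquad L(x)=\sum_{k\ge0:\ 2^k|x|\le1}2^{-k\delta}h_k(x).
\]
It remains to bound these two norms by a constant.

Apply Lemma \ref{lem:key} with $b=\beta_0$ to $2^{ks_0}(S_kf)(2^{-k}\cdot)$ at the point $2^kx$. Use H\"older's inequality for the finite measure $K(2^kx-y)\,dy$, and then replace $y$ by $2^ky$. This gives
\begin{equation}\label{eq:main}
\la2^kx\ra^{\beta_0}h_k(x)\le C2^{k\alpha_0}\Big(\int_{2^k|y|>\e}K(2^kx-2^ky)\,U(y)^{p_0}\,dy\Big)^{1/p_0}.
\end{equation}

\emph{Step 1: high frequencies.} The integral in \eqref{eq:main} is at most $1$. For $2^k|x|>1$ we thus have $|x|^{\beta_0}h_k(x)\le C2^{kd/p_0}$. Since also $|x|^{\beta_0}h_k(x)\le U(x)$,
\[
|x|^{\beta_1}H(x)\le C\sum_{k:\ 2^k|x|>1}(2^k|x|)^{\beta_1-\beta_0}\min\big\{2^{-k\sigma}U(x),\,2^{kd/p_1}\big\}\le CU(x)^{p_0/p_1}.
\]
For the last inequality, suppose first that $\sigma=0$. Then $p_0=p_1$ and $\beta_1<\beta_0$, so the first factors have a bounded sum. If $\sigma>0$, bound the first factors by $1$ and split the sum where $2^{kd/p_0}$ passes $U(x)$. This leaves two geometric series, each at most $CU(x)^{p_0/p_1}$. We conclude that $\|H\|_{p_1,w_1}^{p_1}\le C\|U\|_{p_0}^{p_0}=C$.

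\emph{Step 2: low frequencies.} For $2^k|x|\le1$ we have $1\le\la2^kx\ra\le2$, and $K(2^kx-2^ky)\le2^{d+1}K(2^ky)$ by \eqref{eq:peetre}. Hence \eqref{eq:main} gives
\[
2^{-k\delta}h_k(x)\le C2^{k\alpha_1}c_k,\qquad\text{where}\quad c_k=\Big(\int_{2^k|y|>\e}K(2^ky)\,U(y)^{p_0}\,dy\Big)^{1/p_0}.
\]
For every $y$ the geometric series gives $\sum_{k:\,2^k|y|>\e}K(2^ky)\le2\e^{-d-1}$. Therefore $\|(c_k)\|_{\ell^{p_1}}\le\|(c_k)\|_{\ell^{p_0}}\le C$.

The function $L$ vanishes for $|x|>1$. On the annulus $R_j=\{2^{-j-1}<|x|\le2^{-j}\}$, $j\ge0$, it consists of the terms with $k\le j$. As $\|\mathbf 1_{R_j}\|_{p_1,w_1}=C2^{-j\alpha_1}$, we obtain
\[
\|\mathbf 1_{R_j}L\|_{p_1,w_1}\le C\sum_{k=0}^j2^{-(j-k)\alpha_1}c_k.
\]
Take the $\ell^{p_1}$-norm in $j$. Since $\alpha_1>0$, Young's inequality for sequences yields $\|L\|_{p_1,w_1}\le C\|(c_k)\|_{\ell^{p_1}}\le C$.
\end{proof}

\subsection{Necessary conditions}
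We keep the functions $g$ and $\psi$ of Section \ref{sec:B}.

\begin{proof}[Proof of Theorem \ref{thm:F} $(1)\Rightarrow(2)$]
By Proposition \ref{prop:nec}, it remains to show that $q_0\le q_1$ when $(s_0,p_0,\gamma_0)=(s_1,p_1,\gamma_1)$. Choose $\xi_k\in\R^d$ with $|\xi_k|=\frac78 2^k$. For $k\ge3$ the function $e^{i\xi_k\cdot x}g(x)$ has spectrum in $\Omega_k$. By \eqref{eq:blocks}, $f(x)=\sum_{k=3}^{n+2}2^{-ks_0}e^{i\xi_k\cdot x}g(x)$ satisfies $\|f\|_{F_i}=n^{1/q_i}\|g\|_{p_0,w_0}$ for $i=0,1$. Now let $n\to\infty$.
\end{proof}

Finally we turn to the case $p_1<p_0$.

\begin{proof}[Proof of Proposition \ref{prop:rest}]
If the two stated inequalities hold, then $\beta_0-\beta_1=\alpha_0-\alpha_1+\frac d{p_1}-\frac d{p_0}>0$, so \eqref{eq:strict} is satisfied. The definitions and Theorem \ref{thm:B} give
\[
\|f\|_{F_1}\le\|f\|_{B^{s_1}_{p_1,1}(\R^d,w_1;X)}\le C\|f\|_{B^{s_0}_{p_0,\infty}(\R^d,w_0;X)}\le C\|f\|_{F_0}.
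\]
Conversely, assume the embedding. Proposition \ref{prop:nec} gives $\alpha_1<\alpha_0$ and $s_0-\alpha_0\ge s_1-\alpha_1$. Suppose that equality holds in the latter, and call the common value $\mu$. Let $f=\sum_{j=1}^nt^{-j\mu}\psi(t^j\cdot)$ with $t=2^m$. By \eqref{eq:blocks} and Lemma \ref{lem:copies}, $\|f\|_{F_i}\to n^{1/p_i}\|\psi\|_{p_i,w_i}$ as $m\to\infty$. Hence $n^{1/p_1}\le Cn^{1/p_0}$ for all $n$, which contradicts $p_1<p_0$.
\end{proof}

\end{document}
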